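\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\DoF}{DoF}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\Ot}{\tilde{O}}

\begin{document}
\title{DoF of the $K$-User Broadcast Channel with Delayed and Imperfect Current CSIT without Global CSIR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With delayed channel state information at the transmitter (CSIT) and current CSIT of quality $\alpha$, the fast-fading $K$-user MISO broadcast channel has $\alpha K+(1-\alpha)K/H_K$ degrees of freedom (DoF), where $H_K\approx\ln K$. This result assumes that every receiver is told the channel of every other receiver. We prove that the growth of the second term rests entirely on that assumption. If each channel realization is known to at most $s$ receivers, then no scheme exceeds $\alpha K+(1-\alpha)(s+1)$, for any number of antennas and even with noiseless output feedback. We also give a scheme that achieves $\alpha K+(1-\alpha)K/(K/s+H_s-1)$. The coefficient of $1-\alpha$ is thereby determined within a factor of $2$ for all $K$ and $s$, and within an additive gap of $1$ as $K\to\infty$. When each receiver knows only its own channel, completely stale feedback yields at most $2$ DoF rather than $K/\ln K$, and a nonlinear scheme achieves $8/7$.
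\end{abstract}

\section{Introduction}

The multiplexing gain of the multi-antenna Broadcast Channel (BC) depends on how accurately, and how early, the transmitter learns the channel. An estimate of the current channel with error power $P^{-\alpha}$ supports $1+(K-1)\alpha$ DoF \cite{DJ}. Exact but completely outdated CSIT supports $K/H_K$ DoF, where $H_K=\sum_{k=1}^K 1/k$, by the scheme of Maddah-Ali and Tse (MAT) \cite{MAT}. The latter result is usually read as saying that feedback can multiply the DoF of a memoryless channel by an unbounded factor.

The two kinds of CSIT were combined optimally for two users in \cite{Yang,Gou}. For $K$ users, outer bounds were derived in \cite{KYG,CYE}. De Kerret, Gesbert, Zhang and Elia \cite{QMAT} then introduced the Q-MAT scheme and showed that, with at least $K$ antennas, the optimal sum DoF is
\begin{equation}
\alpha K+(1-\alpha)\frac{K}{H_K}.
\label{eq:qmat}
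\end{equation}

Both MAT and Q-MAT use a third resource, \emph{global} channel state information at the receivers (CSIR). A user can exploit an equation overheard by another user only if it knows the coefficients of that equation. While a receiver can measure its own channel, the channels of the others have to be conveyed to it. The training and signaling overheads of particular schemes have been evaluated, for instance in \cite{KC,LSY}, but such evaluations cannot exclude a better scheme that needs no global CSIR. The outer bounds of \cite{MAT,KYG,CYE} cannot exclude it either, since they hand all channels to all receivers. To our knowledge, no converse has so far separated the DoF with and without global CSIR.

\subsection{How much must the receivers know?}

We let each channel realization be known to at most $s$ receivers, its owner included. Thus $s=K$ is the setting of \cite{MAT,QMAT}, while $s=1$ is the ordinary fading BC with local CSIR. Our main result is that, within a factor of $2$, the term $K/H_K$ in \eqref{eq:qmat} must be replaced by $\min\{s+1,K/H_K\}$. For any fixed $s$, the gain from delayed CSIT is therefore bounded, however many users and antennas there are.

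The main contribution is the converse. We turn each user, one slot at a time and starting from the last slot, into a \emph{virtual receiver} that never feeds back. Each step has a price, namely the information that the virtual receiver gets about the channels known to that user. The virtual receiver is the same for all users, and the channels are independent. All these prices are therefore paid out of the capacity of one receiver, and each channel is charged at most $s+1$ times.

Several ingredients have earlier origins. The slot-by-slot exchange of two receivers is the telescoping familiar from the comparison of broadcast channels without feedback \cite{CK,NW}. The price of one step is obtained from the probability that two inputs collide at a receiver, which is the idea behind aligned image sets \cite{DJ} and behind Kaufman's projection argument \cite{Kaufman}. Our $K$-user scheme is a truncation of Q-MAT \cite{QMAT}. Our two-user scheme was suggested by private simultaneous message protocols \cite{FKN}, run backwards.

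\subsection{Notation}
We write $\mathcal{K}=\{1,\ldots,K\}$ and $H_0=0$. The conjugate transpose is $(\cdot)^{\He}$, the Euclidean or Frobenius norm is $\|\cdot\|$, and $\CN(0,\sigma^2)$ is the circular complex Gaussian law. Logarithms are natural unless a base is shown. A set used as a subscript denotes the corresponding tuple. For a random quantity $u$, we write $u=\Ot(P^{\gamma})$ if $P^{-\gamma-\delta}u\to0$ in probability as $P\to\infty$, for every $\delta>0$.

\subsection{System Model}

\subsubsection{$K$-user MISO broadcast channel}
A transmitter (TX) with $M$ antennas sends independent uniform messages $W=(W_1,\ldots,W_K)$ to $K$ single-antenna receivers (RXs), over $n$ fading blocks of $T$ time slots each. In block $t$, RX~$k$ receives the row vector
\begin{equation}
\bm{y}_k[t]=\bh_k^{\He}[t]\bX[t]+\bm{z}_k[t],
\end{equation}
where $\bX[t]\in\mathbb{C}^{M\times T}$ satisfies $\sum_t\E\|\bX[t]\|^2\le nTP$, and the noise is i.i.d.\ $\CN(0,1)$. As in \cite{MAT,QMAT}, we consider fast fading ($T=1$) unless stated otherwise.

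\subsubsection{Delayed CSIT, current CSIT and limited CSIR}
We have $\bh_k[t]=\hat{\bh}_k[t]+\tilde{\bh}_k[t]$, where the estimate has $\CN(0,1-P^{-\alpha})$ entries, the error has $\CN(0,P^{-\alpha})$ entries, and $\alpha\in[0,1]$. All these entries, the noises and the messages are independent. In block $t$, the TX knows the estimates up to block $t$ and the true channels up to block $t-1$. The estimates are also known to all RXs. For $\alpha=0$ they are zero, and the model is i.i.d.\ Rayleigh fading with completely stale CSIT.

RX~$k$ is told the true channels $\bh_\ell[t]$ only for $\ell\in\mathcal{N}_k[t]$. The sets $\mathcal{N}_k[t]\subset\mathcal{K}$ are fixed in advance by the designer, subject to
\begin{equation}
k\in\mathcal{N}_k[t],\qquad |\{k:\ell\in\mathcal{N}_k[t]\}|\le s\quad\text{for all }\ell\text{ and }t.
\label{eq:s}
\end{equation}
The encoder and the decoders are arbitrary. In particular, the TX may forward further channel information over the BC, in any coded form. With $\mathcal{C}(P)$ the sum capacity per time slot, we let $\DoF^{\star}(\alpha,s)=\limsup_{P\to\infty}\mathcal{C}(P)/\log P$.

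\section{Main Results}

\begin{theorem}\label{thm:main}
In the fast-fading $K$-user MISO BC with $M\ge K$, for all $\alpha\in[0,1]$ and $s\in\mathcal{K}$,
\begin{equation}
\alpha K+(1-\alpha)D_s\;\le\;\DoF^{\star}(\alpha,s)\;\le\;\alpha K+(1-\alpha)\min\Big\{s+1,\frac{K}{H_K}\Big\},
\label{eq:main}
\end{equation}
where $D_s\triangleq K/(K/s+H_s-1)$.
\end{theorem}
\begin{proof}
Section~\ref{sec:scheme} gives the scheme. The bound $s+1$ is the case $T=m=1$, $\rho=0$ of Theorem~\ref{thm:conv} below. The bound $K/H_K$ holds even with global CSIR, by \eqref{eq:qmat}.
\end{proof}

The ratio of the two coefficients of $1-\alpha$ in \eqref{eq:main} is at most
\[
\frac{s+1}{s}+\frac{H_s-1}{H_K}\le 2+\frac1s-\frac1{H_s}\le2 .
\]
For $s=K$ they coincide. For fixed $s$ and $K\to\infty$, they tend to $s$ and $s+1$. Table~\ref{tab} shows some values.

\begin{table}[h]
\centering
\caption{Bounds on the sum DoF with completely stale CSIT ($\alpha=0$, $M\ge K$)}
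\label{tab}
\begin{tabular}{c|cccc}
 & $s=1$ & $s=4$ & $s=16$ & $s=K$ \cite{MAT}\\\hline
$K=100$ & $[8/7,\,2]$ & $[3.83,\,5]$ & $[11.58,\,17]$ & $19.28$\\
$K=1000$ & $[8/7,\,2]$ & $[3.98,\,5]$ & $[15.41,\,17]$ & $133.59$
\end{tabular}
\end{table}

The converse holds in a considerably more generous model.

\begin{theorem}\label{thm:conv}
Let $M$, $K$ and $T$ be arbitrary. Suppose that the TX also learns all outputs of the past blocks without noise. Suppose further that, after the last block, a side link gives all RXs an arbitrary function $S$ of the messages, channels and outputs, taking at most $P^{\rho nT}$ values. Then, for every $m\in\mathcal{K}$, the sum DoF is at most
\begin{equation}
\alpha K+(1-\alpha)\Big((s+1)m+2(T-1)\Big\lceil\frac Km\Big\rceil\Big)+(s+1)\rho .
\label{eq:conv}
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:conv}.
\end{proof}

Theorem~\ref{thm:conv} limits the two obvious ways of restoring \eqref{eq:qmat} when $s=1$ and $\alpha<1$.
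\begin{itemize}
\item \emph{A control link for CSI.} For $T=1$ the sum DoF is at most $\alpha K+2(1-\alpha)+2\rho$. To reach \eqref{eq:qmat}, the pre-log of the link must itself be of order at least $K/\ln K$.
\item \emph{A longer coherence time.} For $\rho=0$ and $T\le K$, the choice $m=\lceil\sqrt{KT}\,\rceil$ bounds the coefficient of $1-\alpha$ by $O(\sqrt{KT})$. Hence no fixed $T$ gives the $K/\ln K$ scaling. It requires $T$ to be of order at least $K/\ln^2K$.
\end{itemize}

One might now expect stale feedback to be worthless under local CSIR. This is not so.

\begin{theorem}\label{thm:local}
In the fast-fading MISO BC with any $M\ge2$ and $K\ge2$,
\begin{equation}
\frac87\le\DoF^{\star}(0,1)\le2 .
\end{equation}
\end{theorem}
\begin{proof}
Section~\ref{sec:two} gives the scheme, and Theorem~\ref{thm:conv} gives the upper bound.
\end{proof}

We treat the two-user scheme first, because it shows what a converse has to cope with: a user can benefit from another user's feedback without ever learning that user's channel.

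\section{Scheme for the $K=2$ User Case with Local CSIR}\label{sec:two}

The two-user MAT scheme delivers four symbols in three slots. Exchanging the two channel directions that it needs takes a fourth slot, which cancels the gain. The scheme below makes no such exchange.

\subsection{Conventions}\label{sec:conventions}
The following conventions also apply in Section~\ref{sec:scheme}. Fix a small $\epsilon>0$. A \emph{symbol of size} $\beta>0$ is a point of a square QAM constellation inscribed in the unit disc, carrying $(\beta-\epsilon)\log_2P+O(1)$ bits. It can be decoded, with error probability tending to zero, from any estimate with error $\Ot(P^{-\beta/2})$. A symbol of size $0$ equals zero. One slot suffices to broadcast a symbol of size $1$ to all RXs.

We specify nominal signals $\mathbf{x}$ for which $\|\mathbf{x}\|/\sqrt P$ is bounded in probability. The TX sends $\mathbf{x}/\sqrt{\log P}$ if this vector is well defined and has squared norm at most $P$, and otherwise sends zero. The power constraint is then met, and after rescaling RX~$k$ observes $\bh_k^{\He}\mathbf{x}+\Ot(1)$.

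Each scheme uses a number of slots that does not depend on $P$, and its error probability tends to zero as $P\to\infty$. By Fano's inequality, an outer random code over independent runs of the scheme achieves the same DoF reliably.

\subsection{Encoding and Transmission}

\subsubsection{Phase 1}
User 1 wants $a_1,\ldots,a_4$ and user 2 wants $b_1,\ldots,b_4$. These are independent uniform symbols of size $1$. In one slot, the TX sends $\sqrt P\,x_1$ and $\sqrt P\,x_2$ from two antennas, where
\begin{equation}
x_1=\frac{a_1-b_1}{a_2-b_2},\qquad x_2=\frac{a_3-b_3}{a_4-b_4}.
\end{equation}
Write $\bh_k^{\He}=(g_{k1},g_{k2})$ and $\theta_k=g_{k1}/g_{k2}$. From its own output and its own channel, RX~$k$ obtains the pair
\begin{equation}
\bm{p}_k=(\theta_kx_1+x_2,\;\theta_k)
\end{equation}
with error $\Ot(P^{-1/2})$.

\subsubsection{Phase 2}
The vectors $\bm{p}_1-\bm{p}_2=(\theta_1-\theta_2)(x_1,1)$ and $(a_1,a_2)-(b_1,b_2)=(a_2-b_2)(x_1,1)$ are parallel. With $r=(a_2-b_2)/(\theta_1-\theta_2)$, we can therefore define
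\begin{equation}
\bm{c}\triangleq(a_1,a_2)-r\bm{p}_1=(b_1,b_2)-r\bm{p}_2 .
\label{eq:c}
\end{equation}
The TX computes the three complex numbers $(r,\bm{c})$ from its delayed CSIT. Exchanging the roles of the two antennas, it computes three more numbers for $(a_3,a_4)$ and $(b_3,b_4)$. It rounds all six to precision $P^{-1/2}$ and broadcasts them.

\subsection{Decoding and Calculation of the DoF}
Every denominator above converges in law to a continuous random variable. Hence $x_1$, $x_2$, $\bm{p}_k$, $r$ and $\bm{c}$ are bounded in probability, and $(1+\epsilon)\log_2P$ bits suffice for each broadcast number with probability tending to one.

RX~$k$ computes $\bm{c}+r\bm{p}_k$ with error $\Ot(P^{-1/2})$. By \eqref{eq:c}, this gives its first two symbols. The other two are decoded in the same way. Repeating the procedure $N$ times delivers $8N$ symbols in $7N(1+O(\epsilon))+O(1)$ slots. Letting $N\to\infty$ and $\epsilon\to0$ gives $8/7$ DoF.

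\section{$K$-User Case: Converse}\label{sec:conv}

We now prove Theorem~\ref{thm:conv}. We reveal all the channel estimates, and any randomness of the encoder, to all nodes at the start. In this section and in the Appendix, all information quantities and independence statements are conditional on them.

\subsection{Exchanging a Real Receiver for a Virtual One}

Consider one block and a group of $m$ users. Let $\bH\in\mathbb{C}^{M\times m}$ and $\bZ\in\mathbb{C}^{m\times T}$ be their channel and noise matrices. Let $\bE$ collect the channels of any further set of users in that block, and put $\xi=(\bH,\bE,\bZ)$. For an input $\bX$, the \emph{real view} and the \emph{virtual view} are
\begin{equation}
V=(\bH,\bE,\bH^{\He}\bX+\bZ),\qquad V_0=(\bH_0,\bH_0^{\He}\bX+\bZ_0).
\label{eq:views}
\end{equation}
Here $\bH_0\in\mathbb{C}^{M\times m}$ and $\bZ_0\in\mathbb{C}^{m\times T}$ are independent, with i.i.d.\ $\CN(0,P^{-\alpha})$ and $\CN(0,1)$ entries respectively.

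\begin{lemma}\label{lem}
Let $\E\|\bX\|^2<\infty$, let $U$ take finitely many values, and let $C$ be any random variable. The triple $(\bX,U,C)$ may depend on $\xi$ in any way, but is independent of $(\bH_0,\bZ_0)$. Then, for $P\ge1$ and $\epsilon\in(0,1]$,
\begin{align}
I(U;V|C)\le{}& I(U;V_0|C)+I(\bH;\bX,U,C)+I(\xi;\bX,U,C)\nonumber\\
&+\alpha mT\log P+2(T-1+\epsilon)\lambda+c,
\label{eq:lem}
\end{align}
where $\lambda=T\log(1+4P^{-\alpha}\E\|\bX\|^2)$, and $c$ depends only on $M,m,T$ and $\epsilon$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

The following example, which is only meant as intuition, explains why there are two penalty terms.

\begin{example}
Let $M=2$, $m=T=1$ and $\alpha=0$, and let the input be formed from independent symbols $x_1,x_2$. The real receiver sees a line through $(x_1,x_2)$, described by $(\theta x_1+x_2,\theta)$. Take a further independent symbol $u$, and let $C=\theta-u$ and $U=(\theta x_1+x_2,u)$, both at precision $P^{-1/2}$. Given $C$, the real receiver learns both dimensions of $U$. The virtual receiver sees an unrelated line and learns neither. Each penalty term in \eqref{eq:lem} is worth one dimension. \qed
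\end{example}

\subsection{Telescoping over Time}

Put $\xi_k[t]=(\bh_k[t],\bm{z}_k[t])$ and
\[
\mathcal{F}_t=(W,\xi_{\mathcal K}[1],\ldots,\xi_{\mathcal K}[t]).
\]
Even with output feedback, $\bX[t]$ is a function of $\mathcal{F}_{t-1}$. The variables $\xi_1[t],\ldots,\xi_K[t]$ and $\mathcal{F}_{t-1}$ are mutually independent.

Add to the network a virtual receiver with $m$ antennas. Its view $V_0[t]$ of $\bX[t]$ is as in \eqref{eq:views}, with channels and noises that are i.i.d.\ over time and independent of everything else. Define
\begin{equation}
\Omega=(V_0[1],\ldots,V_0[n],S).
\end{equation}
The $nmT$ scalar outputs of this receiver have average signal power at most $P^{1-\alpha}$. The Gaussian maximum entropy bound therefore gives
\begin{equation}
I(\mathcal{F}_n;\Omega)\le nmT\log(1+P^{1-\alpha})+\rho nT\log P .
\label{eq:budget}
\end{equation}

Partition $\mathcal{K}$ into $\lceil K/m\rceil$ groups of at most $m$ users. (For fast fading we use $m=1$, so that the groups are single users.) Fix a group $\mathcal{G}$, and let $\mathcal{N}_{\mathcal G}[t]=\bigcup_{k\in\mathcal G}\mathcal{N}_k[t]$. Let $V[t]$ consist of the outputs of the group in block $t$ and of the channels indexed by $\mathcal{N}_{\mathcal G}[t]$. Let $V_0'[t]$ be the part of $V_0[t]$ belonging to the first $|\mathcal G|$ virtual antennas. Define
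\begin{equation}
\Phi_t=I\big(W_{\mathcal G};\,V[1],\ldots,V[t],\,V_0'[t+1],\ldots,V_0'[n],\,S\big).
\end{equation}
This is the information held by a receiver that is real up to block $t$ and virtual afterwards. We have $\Phi_0\le I(W_{\mathcal G};\Omega)$. For reliable codes with rates $R_k$, Fano's inequality gives $nT\sum_{k\in\mathcal G}R_k\le\Phi_n+o(n)$.

With $C_t=(V[1],\ldots,V[t-1],V_0'[t+1],\ldots,V_0'[n],S)$, the chain rule yields
\begin{equation}
\Phi_t-\Phi_{t-1}=I(W_{\mathcal G};V[t]\,|\,C_t)-I(W_{\mathcal G};V_0'[t]\,|\,C_t).
\label{eq:step}
\end{equation}
The triple $(\bX[t],W_{\mathcal G},C_t)$ is independent of the virtual channel and noise of block $t$, so Lemma~\ref{lem} applies with $|\mathcal G|$ in place of $m$. This triple is also a function of $(\mathcal{F}_{t-1},\Omega)$. Hence, for every $\mathcal{A}\subset\mathcal{K}$,
\begin{equation}
I(\xi_{\mathcal A}[t];\bX[t],W_{\mathcal G},C_t)\le I(\xi_{\mathcal A}[t];\Omega\,|\,\mathcal{F}_{t-1})\triangleq J_t(\mathcal A).
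\label{eq:J}
\end{equation}
The two penalty terms of the lemma are thus at most $J_t(\mathcal G)$ and $J_t(\mathcal{N}_{\mathcal G}[t])$. By Jensen's inequality, the values of $\lambda$ in the $n$ blocks add up to at most $n\Lambda$, where $\Lambda=T\log(1+4TP^{1-\alpha})$. Summing \eqref{eq:step} over $t$, we obtain
\begin{align}
nT\sum_{k\in\mathcal G}R_k\le{}& I(W_{\mathcal G};\Omega)+\sum_{t=1}^n\big(J_t(\mathcal G)+J_t(\mathcal{N}_{\mathcal G}[t])\big)\nonumber\\
&+n\big(\alpha|\mathcal G|T\log P+2(T-1+\epsilon)\Lambda+c\big)+o(n).
\label{eq:group}
\end{align}

\begin{remark}
It is essential that the past be real and the future virtual. The real past is then absorbed by $\mathcal{F}_{t-1}$ in \eqref{eq:J}, and the remaining variable $\Omega$ is the same for all groups. \qed
\end{remark}

\subsection{Calculation of the DoF Bound}

Define $j_t(\ell)=I(\xi_\ell[t];\Omega\,|\,\mathcal{F}_{t-1},\xi_1[t],\ldots,\xi_{\ell-1}[t])$. By the chain rule,
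\[
\sum_{t=1}^n\sum_{\ell=1}^K j_t(\ell)=I(\mathcal{F}_n;\Omega\,|\,W).
\]
Expand $J_t(\mathcal A)$ by the chain rule, in increasing order of the users. In the term of user $\ell$, the variables $\xi_i[t]$ with $i<\ell$ and $i\notin\mathcal A$ are independent of $\xi_\ell[t]$ given the conditioning. Adding them to the conditioning cannot decrease that term, and so
\[
J_t(\mathcal A)\le\sum_{\ell\in\mathcal A}j_t(\ell).
\]
Each $\ell$ belongs to exactly one group and, by \eqref{eq:s}, to at most $s$ of the sets $\mathcal{N}_{\mathcal G}[t]$. As in Shearer's lemma, it follows that
\begin{equation}
\sum_{\mathcal G}\sum_{t=1}^n\big(J_t(\mathcal G)+J_t(\mathcal{N}_{\mathcal G}[t])\big)\le(s+1)\,I(\mathcal{F}_n;\Omega\,|\,W).
\label{eq:shearer}
\end{equation}
Since the messages are independent, we also have $\sum_{\mathcal G}I(W_{\mathcal G};\Omega)\le I(W;\Omega)$. This quantity and the right side of \eqref{eq:shearer} add up to at most $(s+1)I(\mathcal{F}_n;\Omega)$. We sum \eqref{eq:group} over the groups, use \eqref{eq:budget}, and let $n\to\infty$:
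\begin{align*}
\sum_{k=1}^KR_k\le{}&(s+1)\big(m\log(1+P^{1-\alpha})+\rho\log P\big)+\alpha K\log P\\
&+\Big\lceil\frac Km\Big\rceil\Big(2(T-1+\epsilon)\log(1+4TP^{1-\alpha})+\frac cT\Big).
\end{align*}
Dividing by $\log P$, and letting first $P\to\infty$ and then $\epsilon\to0$, proves \eqref{eq:conv}. \qed

\begin{remark}
Without feedback and without the side link, $I(\mathcal{F}_n;\Omega|W)=0$. For $T=m=1$ the argument then returns the bound $1+(K-1)\alpha$ of \cite{DJ}, for Gaussian errors. \qed
\end{remark}

\section{Scheme for the $K$-User Case}\label{sec:scheme}

We run the first $s-1$ phases of MAT \cite{MAT}, with the power levels and auxiliary symbols of Q-MAT \cite{QMAT}, and then broadcast the order-$s$ symbols. We give the whole scheme so that its use of CSIR can be checked. A modulo operation, in the manner of Wyner--Ziv coding, replaces the two-step quantizer of \cite{QMAT}.

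We use $K$ antennas and the conventions of Section~\ref{sec:conventions}, and we set $\beta=\min\{\alpha,1-\alpha\}$. For $\alpha>0$, the precoders $\bv_1,\ldots,\bv_K$ of a slot are defined by $\hat{\bh}_k^{\He}\bv_k=1$ and $\hat{\bh}_k^{\He}\bv_\ell=0$ for $\ell\ne k$. For $\alpha=0$ they are the coordinate vectors. In both cases $\bv_k$ and $1/(\bh_k^{\He}\bv_k)$ are bounded in probability, and so is $P^{\alpha/2}\bh_k^{\He}\bv_\ell$ for $\ell\ne k$.

An \emph{order-$j$ symbol} has size $1-\alpha$ and is wanted by a set of $j$ users. Each user starts with $N$ order-$1$ data symbols, where $N$ is large and suitably divisible. Every slot of phases $1$ to $s$ also carries, for each user $k$, a fresh zero-forcing (ZF) data symbol $u_k$ of size $\alpha$.

\subsection{Encoding and Transmission}

\subsubsection{Phase $j$ for $j\in\{1,\ldots,s-1\}$}
This phase has $N/j$ slots, divided equally among the sets $\mathcal{A}\subset\mathcal{K}$ of size $j$. In a slot of $\mathcal A$, we call the users in $\mathcal{L}=\mathcal{K}\setminus\mathcal{A}$ \emph{listeners}. The slot carries $K-j+1$ order-$j$ symbols wanted by $\mathcal A$, denoted by $m_0$ and $m_\ell$, $\ell\in\mathcal L$. It also carries an auxiliary symbol $a_\ell$ of size $\beta$ for each listener. With $\bv=\sum_{k\in\mathcal A}\bv_k$, the signal is
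\begin{align}
\mathbf{x}&=\mathbf{w}+\sqrt P\sum_{\ell\in\mathcal L}\bv_\ell a_\ell+P^{\alpha/2}\sum_{k\in\mathcal K}\bv_ku_k,\\
\mathbf{w}&=\sqrt P\,\bv m_0+P^{(1-\alpha)/2}\sum_{\ell\in\mathcal L}\bv_\ell m_\ell .
\end{align}
The channel of each listener in this slot is revealed to the users of $\mathcal A$, and no other channel is shared. Each channel is thus known to at most $j+1\le s$ receivers.

Listener $\ell$ receives
\begin{equation}
y_\ell=\sqrt P\,\bh_\ell^{\He}\bv_\ell a_\ell+i_\ell+P^{\alpha/2}\bh_\ell^{\He}\bv_\ell u_\ell+\Ot(1),
\label{eq:listener}
\end{equation}
where
\[
i_\ell=\bh_\ell^{\He}\mathbf{w}+\sqrt P\sum_{\ell'\in\mathcal L\setminus\{\ell\}}\bh_\ell^{\He}\bv_{\ell'}a_{\ell'}=\Ot(P^{(1-\alpha)/2}).
\]

\subsubsection{Generation of new symbols}
After the slot, the TX computes $i_\ell$ and rounds it to a Gaussian integer $\hat{\imath}_\ell$. The \emph{key} of listener $\ell$ is the bit string giving the real and imaginary parts of $\hat{\imath}_\ell$ modulo $2^{\lceil\frac{1-\alpha+\epsilon}{2}\log_2P\rceil}$. It determines $\hat{\imath}_\ell$ with probability tending to one. The \emph{hint} is defined in the same way, with $\beta$ in place of $1-\alpha$. It is a part of the key.

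The hint is sent as the auxiliary symbol $a_\ell$ of the next slot of the same set $\mathcal A$. In the first slot of each set, the auxiliary symbols take a fixed value.

For each set $\mathcal{B}$ of $j+1$ users and each index $r$, list the following $j+1$ keys: for each $\ell\in\mathcal B$, the key of $\ell$ in the $r$th slot of $\mathcal{B}\setminus\{\ell\}$. The $j$ XORs of consecutive keys in the list become order-$(j+1)$ symbols wanted by $\mathcal B$. Every key belongs to exactly one list. Phase $j$ thus generates $N(K-j)/(j+1)$ symbols, which is the number carried by phase $j+1$.

Each hint and each XOR is $O(\epsilon\log P)$ bits longer than the symbol meant to carry it. These surplus bits, and the hints from the last slot of each set, are broadcast at the end in $O(\epsilon N)+O(1)$ extra slots.

\subsubsection{Phase $s$}
Each of the $N(K-s+1)/s$ order-$s$ symbols $m_0$ is sent in a slot of its own, as
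\begin{equation}
\mathbf{x}=\sqrt P\,\bm{e}_1m_0+P^{\alpha/2}\sum_{k\in\mathcal K}\bv_ku_k ,
\end{equation}
where $\bm{e}_1$ is the first coordinate vector. No channel is shared in this phase.

\subsection{Decoding}

\paragraph{Phase $s$}
Every user estimates $m_0$ with error $\Ot(P^{-(1-\alpha)/2})$. It decodes and subtracts $m_0$, and then decodes its ZF symbol.

\paragraph{Listeners}
By \eqref{eq:listener}, listener $\ell$ can estimate $a_\ell$ with error $\Ot(P^{-\beta/2})$ in every slot, so it obtains all its hints. It also knows $i_\ell$ to within $\Ot(P^{\beta/2})$: if $\beta=\alpha$ it subtracts the first term of \eqref{eq:listener}, and otherwise it uses the estimate zero. The hint therefore determines $\hat{\imath}_\ell$. The listener now has its key, and after subtracting $\hat{\imath}_\ell$ it decodes $u_\ell$. It has used no true channel other than its own.

\paragraph{Order-$j$ symbols}
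We use downward induction on $j$. Suppose that user $k$ has decoded the order-$(j+1)$ symbols that it wants. In every list with $k\in\mathcal B$, it knows its own key and the XORs, and hence all the keys. It therefore knows the keys of all listeners in all phase-$j$ slots with $k\in\mathcal A$. It also knows the auxiliary symbols of these slots, which are parts of those keys.

In such a slot, user $k$ has been told $\bh_\ell$ for all $\ell\in\mathcal L$. It removes the auxiliary symbols from its own output and from each $\hat{\imath}_\ell$. This gives $P^{-1/2}\bh_k^{\He}\mathbf{w}$ and $P^{-(1-\alpha)/2}\bh_\ell^{\He}\mathbf{w}$, $\ell\in\mathcal L$, all with error $\Ot(P^{-(1-\alpha)/2})$. These are linear equations in $(m_0,m_{\mathcal L})$, with matrix
\begin{equation}
\begin{bmatrix}
\bh_k^{\He}\bv & \big(P^{-\alpha/2}\bh_k^{\He}\bv_{\ell'}\big)_{\ell'\in\mathcal L}\\[2pt]
\big(P^{\alpha/2}\bh_\ell^{\He}\bv\big)_{\ell\in\mathcal L} & \big(\bh_\ell^{\He}\bv_{\ell'}\big)_{\ell,\ell'\in\mathcal L}
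\end{bmatrix}.
\end{equation}
For $\alpha>0$, the diagonal blocks tend to identities, the upper right block tends to zero, and the lower left block is bounded in probability. For $\alpha=0$, the entries are independent Gaussians whose law does not depend on $P$. In both cases the inverse is bounded in probability. User $k$ thus decodes the order-$j$ symbols. It then subtracts $\bh_k^{\He}\mathbf{w}$ and decodes $u_k$, which completes the induction.

\subsection{Calculation of the DoF}
Phases $1$ to $s$ occupy
\[
N\Big(H_{s-1}+\frac{K-s+1}{s}\Big)=N\Big(\frac Ks+H_s-1\Big)
\]
slots. They deliver $KN$ data symbols of size $1-\alpha$, as well as $K$ ZF symbols of size $\alpha$ per slot. The extra slots are negligible as $N\to\infty$ and $\epsilon\to0$. The sum DoF is therefore $\alpha K+(1-\alpha)D_s$, and Theorem~\ref{thm:main} is proved. \qed

\section{Conclusion}
The DoF of the fading BC depend on how widely the channel is known among the receivers, in addition to the quality and the timeliness of the CSIT. In a large fast-fading network, the coefficient contributed by delayed CSIT equals, to within one, the number of receivers that know each channel. With local CSIR, no amount of stale feedback yields more than two DoF.

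Two questions remain open. We have not found the exact value between the bounds of Theorem~\ref{thm:main}, and Theorem~\ref{thm:local} shows that the lower one is not always tight. For a fixed coherence time $T>1$, our bound grows as $\sqrt K$, and we do not know whether it can be made independent of $K$.

\appendix
We prove Lemma~\ref{lem} by comparing both views with one rate--distortion quantity, which does not involve the channel of either receiver. We may assume that $I(\xi;\bX,U,C)<\infty$. Constants $c_i$ depend only on $M,m,T$ and $\epsilon$.

For $\bD\in\mathbb{C}^{M\times T}$, let $d(\bD)=\log\det(\bI_T+P^{-\alpha}\bD^{\He}\bD)$, and define
\begin{equation}
\varphi(C)=\inf\big\{I(\bX;\hat{\bX}|C)+m\,\E\,d(\bX-\hat{\bX})\big\}.
\end{equation}
The infimum is over all $\hat{\bX}$ that are jointly distributed with $(\bX,C)$ and have the same marginal law as $\bX$. For any such $\hat{\bX}$, the bound $d(\bD)\le T\log(1+P^{-\alpha}\|\bD\|^2)$ and Jensen's inequality give
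\begin{equation}
\E\,d(\bX-\hat{\bX})\le\lambda .
\label{eq:dl}
\end{equation}

We treat the two views together, writing $V=(\bH,\bE,\bY)$ with $\bY=\bH^{\He}\bX+\bZ$, and $\xi=(\bH,\bE,\bZ)$. For the real view we set $a=P^{\alpha}$. For the virtual view we set $a=1$, and $\bE$ is empty. In both cases, given the estimates, the entries of $\bH$ are independent Gaussians of variance $P^{-\alpha}$. Unconditionally, $\bar{\bH}=\sqrt{P^{\alpha}/a}\,\bH$ has $\CN(0,1)$ entries. We will show that
\begin{align}
I(\bX;V|C)&\ge\varphi(C)-I(\bH;\bX,C)-4mT,\label{eq:lower}\\
I(\bX,U;V|C)&\le\varphi(C)+I(\xi;\bX,U,C)+mT\log a+(T-1+\epsilon)\lambda+c_1.\label{eq:upper}
\end{align}

\paragraph{Proof of \eqref{eq:lower}}
Let $\hat{\bX}$ be a conditionally independent copy of $\bX$ given $(V,C)$, and let $\bD=\bX-\hat{\bX}$. Then
\begin{align}
I(\bX;V|C)&=I(\hat{\bX};V|C)=I(\hat{\bX};\bX,V|C)\nonumber\\
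&\ge I(\hat{\bX};\bX|C)+I(\hat{\bX};\bH|\bX,C)\nonumber\\
&\ge I(\hat{\bX};\bX|C)+I(\bH;\bD)-I(\bH;\bX,C).
\label{eq:copy}
\end{align}
Both $\bY-\bH^{\He}\bX$ and $\bY-\bH^{\He}\hat{\bX}$ have the law of $\bZ$, so $\E\|\bH^{\He}\bD\|^2\le4mT$. For a deterministic matrix $\mathbf{D}$, on the other hand, a Gaussian integral gives
\[
\E\,e^{-\|\bH^{\He}\mathbf{D}\|^2}\le e^{-m\,d(\mathbf{D})},
\]
whatever the mean of $\bH$. Hence the function $f=m\,d(\bD)-\|\bH^{\He}\bD\|^2$ satisfies $\E\,e^{f}\le1$ under the product of the laws of $\bH$ and $\bD$. By the Donsker--Varadhan inequality, its mean under their joint law is at most $I(\bH;\bD)$. That is,
\[
I(\bH;\bD)\ge m\,\E\,d(\bD)-4mT .
\]
Inserting this in \eqref{eq:copy} proves \eqref{eq:lower}. Applied to the virtual view, \eqref{eq:lower} also shows that $\varphi$ is finite.

\paragraph{Proof of \eqref{eq:upper}}
We use the probability density
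\[
q(\mathbf{R})=c_2\det(\bI_T+\mathbf{R}^{\He}\mathbf{R})^{-(m+T-1+\epsilon)},\qquad \mathbf{R}\in\mathbb{C}^{m\times T}.
\]
To see that it can be normalized, let $\mathbf{A}\succ0$ be $T\times T$ and let $\bm r$ be a row vector. Since $\det(\mathbf{A}+\bm{r}^{\He}\bm{r})=\det(\mathbf{A})(1+\bm{r}\mathbf{A}^{-1}\bm{r}^{\He})$, the integral of $\det(\mathbf{A}+\bm{r}^{\He}\bm{r})^{-b}$ over $\bm r$ is a finite constant times $\det(\mathbf{A})^{-(b-1)}$ whenever $b>T$. When the $m$ rows of $\mathbf R$ are integrated one after the other, the last exponent used is $T+\epsilon>T$.

Take any $\hat{\bX}$ admissible in the definition of $\varphi(C)$, and make it conditionally independent of $(U,\xi)$ given $(\bX,C)$. With $\bD=\bX-\hat{\bX}$,
\begin{equation}
I(\bX,U;V|C)\le I(\hat{\bX};V|C)+I(\bX,U;V|\hat{\bX},C),
\label{eq:split}
\end{equation}
and the first term is at most $I(\hat{\bX};\bX|C)$ by data processing.

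To bound the second term, consider three conditional laws of $V$:
\begin{itemize}
\item $\mu$ is its true law given $(\bX,U,C,\hat{\bX})$.
\item $\mu^{\circ}$ is the law it would have, given $\bX$, if $\xi$ were drawn independently from its prior.
\item $\nu$ is the law under which $(\bH,\bE)$ is drawn from its prior and, independently, $(\bY-\bH^{\He}\hat{\bX})/\sqrt a$ has density $q$.
\end{itemize}
Since $\nu$ depends only on $\hat{\bX}$,
\begin{equation}
I(\bX,U;V|\hat{\bX},C)\le\E\log\frac{d\mu}{d\nu}=\E\log\frac{d\mu}{d\mu^{\circ}}+\E\log\frac{d\mu^{\circ}}{d\nu},
\label{eq:kl}
\end{equation}
with expectations under the true joint law. Given $\bX$, the map $\xi\mapsto V$ is a bijection. The first term on the right is therefore $I(\xi;\bX,U,C,\hat{\bX})=I(\xi;\bX,U,C)$.

The Gaussian density of $\bZ$ is at most $1$. So the second term is at most $mT\log a-\E\log q(\mathbf{R})$, where
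\[
\mathbf{R}=(\bH^{\He}\bD+\bZ)/\sqrt a=P^{-\alpha/2}\bar{\bH}^{\He}\bD+\bZ/\sqrt a .
\]
As $a\ge1$, we have
\[
\bI_T+\mathbf{R}^{\He}\mathbf{R}\preceq\big(1+2\|\bar{\bH}\|^2+2\|\bZ\|^2\big)\big(\bI_T+P^{-\alpha}\bD^{\He}\bD\big).
\]
Taking determinants and using \eqref{eq:dl},
\[
-\E\log q(\mathbf{R})\le(m+T-1+\epsilon)\,\E\,d(\bD)+c_1\le m\,\E\,d(\bD)+(T-1+\epsilon)\lambda+c_1 .
\]
We insert these bounds in \eqref{eq:kl} and \eqref{eq:split} and take the infimum over $\hat{\bX}$. This proves \eqref{eq:upper}.

\paragraph{Comparison of the two views}
For either view,
\[
I(U;V|C)=I(\bX,U;V|C)-I(\bX;V|U,C).
\]
For the real view, apply \eqref{eq:upper} to the first term, and apply \eqref{eq:lower} to the second with $(U,C)$ in place of $C$:
\begin{align*}
I(U;V|C)\le{}&\varphi(C)-\varphi(U,C)+I(\xi;\bX,U,C)+I(\bH;\bX,U,C)\\
&+\alpha mT\log P+(T-1+\epsilon)\lambda+c_1+4mT .
\end{align*}
For the virtual view, the penalty terms vanish and $a=1$. Apply \eqref{eq:lower} to the first term, which equals $I(\bX;V_0|C)$, and apply \eqref{eq:upper} to the second with $(U,C)$ in place of $C$:
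\[
I(U;V_0|C)\ge\varphi(C)-\varphi(U,C)-(T-1+\epsilon)\lambda-c_1-4mT .
\]
Subtracting the last two inequalities gives \eqref{eq:lem} with $c=2c_1+8mT$. \qed

\end{document}
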